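\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*,topsep=1mm,itemsep=1mm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{con}[thm]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sF}{\underline{\F}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
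\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\mMor}{\Mor^{\mathrm m}}

\title[Stable monomorphism categories]{Short proofs of the structure theorems\\ for stable monomorphism categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 18G65, 16G20}
\keywords{Monomorphism category, semiorthogonal decomposition, adjoint chain, Serre duality.}

\begin{document}

\begin{abstract}
We give short proofs of the five theorems of Frank and Schulze on the stable monomorphism category of an arbitrary Frobenius category. All of their semiorthogonal decompositions follow from one argument with idempotent reindexing functors. The periodicity of the rotation and the infinite adjoint chains are read off from the array of subquotients of a chain. The object representing a dualized hom-functor is the cokernel of the dual of the standard resolution. This last argument replaces an inductive gluing procedure by one application of the five lemma, and it does not need hom-finiteness.
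\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Buchweitz \cite{Buc21} identified the singularity category of a Gorenstein ring with the stable category of its maximal Cohen--Macaulay modules. In the versions of this result for $(l+2)$-complexes, see \cite{BM24,FS24}, modules give way to \emph{chains}
\[
X=(X,\alpha)\colon\quad X^0\overset{\alpha^0}{\mono}X^1\overset{\alpha^1}{\mono}\cdots\overset{\alpha^{l-1}}{\mono}X^l
\]
of admissible monics in a Frobenius category $\F$. These form a Frobenius category $\mMor_l(\F)$, with stable category $\M_l$. Frank and Schulze \cite{FS25} describe the structure of $\M_l$ in five theorems, building on ideas of Iyama, Kato, and Miyachi \cite{IKM16}. We reprove all five, in the same order and without using any result of \cite{FS25}.

For $0\le s\le t\le l$, let $\Gamma^{[s,t]}\subseteq\M_l$ consist of the chains whose terms outside $[s,t]$ are projective. Let $\Delta^{[s,t]}\subseteq\M_l$ consist of the objects isomorphic to a chain in which $\alpha^s,\dots,\alpha^{t-1}$ are identities.

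\begin{thmA}\label{A}
For $0\le s\le t\le l$, these pairs are semiorthogonal decompositions of $\M_l$:
\begin{enumerate}
\item $(\Gamma^{[s+1,l]},\Gamma^{[0,s]})$ for $s<l$,
\item $(\Gamma^{[s,t]},\Delta^{[s,t+1]})$ for $t<l$,
\item $(\Delta^{[s-1,t]},\Gamma^{[s,t]})$ for $s>0$.
\end{enumerate}
\end{thmA}

The proof in \cite{FS25} treats the three cases in turn, computing cones and bringing them into a normal form. Ours treats them together and computes no cone.

\begin{thmA}\label{B}
For $0\le s<l$, the cyclic sequence
\begin{gather*}
\Gamma^{[0,s]},\ \Delta^{[0,s+1]},\ \Gamma^{[1,s+1]},\ \dots,\ \Delta^{[l-s-1,l]},\ \Gamma^{[l-s,l]},\\
\Gamma^{[0,l-s-1]},\ \Delta^{[0,l-s]},\ \Gamma^{[1,l-s]},\ \dots,\ \Delta^{[s,l]},\ \Gamma^{[s+1,l]}
\end{gather*}
is a $(2l+4)$-gon of recollements in $\M_l$.
\end{thmA}

The next two theorems involve the rotation $\Theta$, the contractions $\gamma,\hat\gamma,\check\gamma$, and the expansions $\delta$. Their definitions are recalled in Construction~\ref{con:functors}.

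\begin{thmA}\label{C}
The functor $\Theta$ is an auto-equivalence of $\M_l$, and $\Theta^{l+2}\cong\Sigma^2$.
\end{thmA}

\begin{thmA}\label{D}
Let $1\le r\le l$ and $m:=l-r$. There are functors $C_a\colon\M_l\to\M_m$ and $D_a\colon\M_m\to\M_l$ for $a\in\ZZ$ with
\[
\cdots\dashv C_a\dashv D_a\dashv C_{a+1}\dashv D_{a+1}\dashv\cdots,
\]
such that, for $0\le k\le r$,
\begin{align*}
C_{k-r-1}&\cong\Theta^{r-k}\hat\gamma^{[k,k+m]^c}, & D_{k-r-1}&\cong\delta^{[k,k+m]^c}\Theta^{k-r},\\
C_a&\cong\gamma^{[a,a+r-1]}\quad(0\le a\le m+1), & D_a&\cong\delta^{[a,a+r]}\quad(0\le a\le m),\\
C_{m+2+k}&\cong\Theta^{-k}\check\gamma^{[k,k+m]^c}, & D_{m+1+k}&\cong\delta^{[k,k+m]^c}\Theta^{k}.
\end{align*}
\end{thmA}

For $r=t-s+1$, this is the adjoint chain through $\gamma^{[s,t]}$ displayed in \cite{FS25}. We obtain all of its adjunctions at once from adjoint monotone maps $\ZZ\to\ZZ$, which act on infinite arrays of subquotients. This device is not new. It is an elementary form of the paracyclic symmetry of Waldhausen's S-construction, see \cite{Lur15,DJW19}. Closely related diagrams are used by K\"unzer \cite{Kun07}, by Groth and \v S\v tov\'\i\v cek \cite{GS16}, and in \cite[\S2.3]{FS24}. Reading off $\Sigma^2$ from such a diagram is also the idea of the proof of Theorem~\ref{C} in \cite{FS25}.

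The largest simplification concerns the last theorem. We write $(-)^*$ for the dual of a vector space.

\begin{thmA}\label{E}
Let $\F$ be linear over a field, and let $(X,\alpha)\in\mMor_l(\F)$. Suppose that $\Hom_{\sF}(X^j,-)^*$ is represented by $Z^j$ for each $j$, and let $\beta^j\colon Z^j\to Z^{j+1}$ be a morphism of $\F$ whose stable class corresponds to $\alpha^j$. Then, for any diagram
\begin{equation}\label{eq:stairs}
\begin{tikzcd}[row sep=1.5em]
Z^0\ar[r,"\beta^0"]\ar[d,tail] & Z^1\ar[r,"\beta^1"]\ar[d,tail] & \cdots\ar[r] & Z^{l-1}\ar[r,"\beta^{l-1}"]\ar[d,tail] & Z^l=\tilde X^0\ar[d,tail]\\
I^0\ar[r] & \bullet\ar[r]\ar[d,tail] & \cdots\ar[r] & \bullet\ar[r]\ar[d,tail] & \tilde X^1\ar[d,tail]\\
& I^1\ar[r] & \cdots\ar[r] & \bullet\ar[r]\ar[d,tail] & \tilde X^2\ar[d,tail]\\
&& \ddots & \vdots\ar[d,tail] & \vdots\ar[d,tail]\\
&&& I^{l-1}\ar[r] & \tilde X^l
\end{tikzcd}
\end{equation}
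of bicartesian squares in $\F$ with all $I^j$ injective, the last column $\tilde X$ represents $\Hom_{\M_l}(X,-)^*$.
\end{thmA}

Such a diagram always exists, since it can be built row by row by pushouts. In \cite{FS25}, $\sF$ is also assumed to be hom-finite. The proof there runs the gluing construction of Bondal and Kapranov \cite{BK89} along three decompositions from Theorem~\ref{A}, inside an induction on $l$. A second induction supplies compatible representing objects for all subquotients of $X$. We use none of these steps. We dualize the two-term standard resolution of $X$ and observe that the result is a resolution of $\tilde X$.

The model for this argument is the classical computation of a Serre functor by applying the Nakayama functor to a projective resolution, see \cite{Hap88}. The passage to the cone, Lemma~\ref{lem:cone}, is the known argument for the exactness of Serre functors, and we include its proof. Formulas of the type of Theorem~\ref{E} were found for modules over an algebra in \cite{RS08,XZZ14,BM24}, and for $l=1$ and certain exact categories in \cite{LZ24}. For counterparts in derivators and $\infty$-categories, see \cite{GS16} and \cite[Prop.~2.4]{AP26}. The latter is also proved by reduction to generators.

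\smallskip

Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:sod}, and Theorems~\ref{C}, \ref{D}, and~\ref{E} in Sections~\ref{sec:rot}, \ref{sec:adj}, and~\ref{sec:dual}. Sections~\ref{sec:sod} and~\ref{sec:dual} each depend on Section~\ref{sec:prelim} alone.

\section{Stable categories of chains}\label{sec:prelim}

In this section, we collect the background and record two elementary lemmas. Throughout, $\F$ is any Frobenius category, and subcategories are full.

\begin{dfn}
Triangulated subcategories $\U,\V$ of a triangulated category $\T$ form a \textbf{semiorthogonal decomposition} $(\U,\V)$ if $\Hom(\U,\V)=0$ and every $T\in\T$ lies in a distinguished triangle $U\to T\to V\to\Sigma U$ with $U\in\U$ and $V\in\V$. An \textbf{$n$-gon of recollements} is a family $(\U_i)_{i\in\ZZ/n\ZZ}$ in which every $(\U_i,\U_{i+1})$ is such a decomposition.
\end{dfn}

\begin{prp}[{\cite[Props.~2.9, 2.12, 2.15, Lem.~3.5]{Buh10}}]\label{prp:exact}
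The following statements and their duals hold in an exact category.
\begin{enumerate}
\item Finite direct sums of short exact sequences are short exact.
\item\label{ex:po} A commutative square from $A\mono B$ to $A'\mono B'$ is a pushout if and only if it induces an isomorphism of cokernels, if and only if the associated sequence $A\to B\oplus A'\to B'$ is short exact.
\item\label{ex:pb} The pullback of an admissible monic along an admissible epic is an admissible monic.
\item\label{ex:noether} For $A\mono B\mono C$, the sequence $B/A\to C/A\to C/B$ is short exact. \qed
\end{enumerate}
\end{prp}

We use Happel's triangulation of a stable category \cite[Ch.~I, \S2]{Hap88}. Short exact sequences yield distinguished triangles, and exact functors preserving projectives induce triangulated functors.

\begin{thm}[{\cite[Props.~3.5, 3.9, 3.11, Thm.~3.12]{BM24}}]\label{thm:frob}
With the termwise short exact sequences, $\mMor_l(\F)$ is a Frobenius category. A chain is projective if and only if all of its terms are. \qed
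\end{thm}

\begin{ntn}\label{ntn:lambda}
We set $X^{-1}:=0$ for every chain $X$. Let $\Mor_l(\F)\supseteq\mMor_l(\F)$ be the category of all sequences of $l$ composable morphisms. For $A\in\F$, let $\lambda_jA$ be the chain with $0$ in the positions $<j$ and with $A=\dots=A$ in the positions $\ge j$. For $Y\in\Mor_l(\F)$, evaluation at $j$ gives
\begin{equation}\label{eq:lambda}
\Hom_{\Mor_l(\F)}(\lambda_jA,Y)\cong\Hom_\F(A,Y^j).
\end{equation}
The monics of a projective chain split, so it is a direct sum of chains $\lambda_jP$ with $P$ projective. By \eqref{eq:lambda}, it is projective in $\Mor_l(\F)$ as well, for the termwise exact structure.
\end{ntn}

\begin{lem}\label{lem:termwise}
A morphism of chains is invertible in $\M_l$ if its components are invertible in $\sF$.
\end{lem}

\begin{proof}
The evaluation functors $\M_l\to\sF$ are triangulated. So the cone has projective terms, and it is zero in $\M_l$ by Theorem~\ref{thm:frob}.
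\end{proof}

\begin{lem}\label{lem:null}
A morphism of chains $\phi\colon X\to Y$ is zero in $\M_l$ in each of the following cases.
\begin{enumerate}
\item\label{null:a} For some $j$, we have $\phi^j=0$, and $Y^k$ is projective for all $k>j$.
\item\label{null:b} The term $X^l$ is projective, and $\phi^l$ factors through $Y^0\mono Y^l$.
\end{enumerate}
\end{lem}

\begin{proof}
As the arrows of $Y$ are monic, each component of $\phi$ determines the preceding ones. Hence $\phi$ factors through the projective chain $(0,\dots,0,Y^{j+1},\dots,Y^l)$ in case~\ref{null:a}, and through $\lambda_0X^l$ in case~\ref{null:b}.
\end{proof}

\section{Contraction, expansion, and rotation}\label{sec:functors}

In this section, we recall the functors occurring in Theorems~\ref{C} and~\ref{D}. We take their explicit descriptions in \cite[\S\S3, 5, 6]{FS25} as definitions.

\begin{con}\label{con:functors}
Let $0\le s\le t\le l$. Below, $I$ is a projective object with a chosen admissible monic from the last term of $X$, and $P$ is a projective object with a chosen admissible epic $P\epi X^{t+1}$.
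\begin{enumerate}
\item $\gamma^{[s,t]}\colon\M_l\to\M_{l-t+s-1}$ deletes the terms in the positions $s,\dots,t$.
\item $\delta^{[s,t]}\colon\M_{l-t+s}\to\M_l$ repeats $X^s$ so that it fills the positions $s,\dots,t$.
\item $\delta^{[s,t]^c}\colon\M_{t-s}\to\M_l$ sends $X$ to $(0,\dots,0,X^0,\dots,X^{t-s},I,\dots,I)$, with $X^0$ in position $s$.
\item $\hat\gamma^{[s,t]^c}\colon\M_l\to\M_{t-s}$ sends $X$ to $(X^j/X^{s-1})_{s\le j\le t}$.
\item $\check\gamma^{[s,t]^c}\colon\M_l\to\M_{t-s}$ sends $X$ to $(X^j\times_{X^{t+1}}P)_{s\le j\le t}$ if $t<l$, and to $(X^j)_{s\le j\le l}$ if $t=l$.
\item $\Theta:=\hat\gamma^{[1,l+1]^c}\delta^{[0,l]^c}\colon\M_l\to\M_{l+1}\to\M_l$ sends $X$ to $(X^1/X^0,\dots,X^l/X^0,I/X^0)$.
\end{enumerate}
The values are chains by Proposition~\ref{prp:exact}\ref{ex:pb} and~\ref{ex:noether}. For a morphism $X\to X'$, one uses any extension $I\to I'$ or any lift $P\to P'$.

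These are well-defined functors. Two extensions give the same stable morphism by Lemma~\ref{lem:null}\ref{null:a}. The difference of two lifts factors through the kernel of $P'\epi X'^{t+1}$, hence through the first pullback. It induces a stably zero morphism by Lemma~\ref{lem:null}\ref{null:b}, applied to the chains of pullbacks with $P$ and $P'$ appended. This uniqueness gives additivity, compatibility with composition, and independence of $I$ and $P$ up to natural isomorphism. Finally, all the constructions preserve projective chains, so they pass to the stable categories.
\end{con}

\section{Decompositions and polygons}\label{sec:sod}

In this section, we derive the semiorthogonal decompositions from two idempotent functors.

\begin{proof}[Proof of Theorem~\ref{A}]
Set $\Gamma:=\Gamma^{[s,t]}$. This is the common kernel of some evaluation functors, hence a triangulated subcategory. For a chain $X$, let $E_-X$ arise by replacing each of $X^s,\dots,X^t$ with $X^{s-1}$. If $t<l$, let $E_+X$ arise by replacing each of them with $X^{t+1}$. The functors $E_\pm$ are exact, and they send the objects of $\Gamma$ to projective chains. The arrows of $X$ give natural morphisms
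\[
E_-X\xrightarrow{\ \varepsilon_X\ }X\xrightarrow{\ \eta_X\ }E_+X
\qquad\text{with}\qquad\varepsilon_{E_-X}=\id,\quad\eta_{E_+X}=\id.
\]
Both are identities outside $[s,t]$, so their cones lie in $\Gamma$. This provides the required triangles. For $Y\in\Gamma$ and morphisms $f\colon E_-X\to Y$ and $g\colon Y\to E_+X$, naturality gives
\[
f=\varepsilon_Y\circ E_-f\qquad\text{and}\qquad g=E_+g\circ\eta_Y.
\]
So $f$ and $g$ factor through the projective chains $E_\mp Y$ and vanish in $\M_l$.

By these triangles and vanishings, the essential images $\operatorname{im}E_-$ and $\operatorname{im}E_+$, which are closed under shifts, equal ${}^\perp\Gamma$ and $\Gamma^\perp$. In particular they are triangulated, and
\[
(\operatorname{im}E_-,\Gamma)\qquad\text{and}\qquad(\Gamma,\operatorname{im}E_+)
\]
are semiorthogonal decompositions. By definition, $\operatorname{im}E_+=\Delta^{[s,t+1]}$, and $\operatorname{im}E_-=\Delta^{[s-1,t]}$ if $s>0$. This proves (b) and (c). If $s=0$ and $t<l$, then $E_-X\in\Gamma^{[t+1,l]}$ for all $X$, and $\varepsilon_X$ is invertible for $X\in\Gamma^{[t+1,l]}$ by Lemma~\ref{lem:termwise}. Hence $\operatorname{im}E_-=\Gamma^{[t+1,l]}$, which proves (a).
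\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Neighbors within one line of the display are covered by Theorem~\ref{A}(b) and (c). The two passages from the end of one line to the start of the other are covered by (a). The lines have $2(l-s)+1$ and $2(s+1)+1$ entries.
\end{proof}

\section{Rotation and suspension}\label{sec:rot}

In this section, we extend chains to arrays on which $\Theta$ acts by a shift of indices. We set $N:=l+2$.

\begin{dfn}\label{dfn:array}
An \textbf{array} of width $N$ is a functor $M=(M^{i,j})$ from $\{(i,j)\in\ZZ^2\mid i\le j\le i+N\}$, with the product order, to $\F$ such that every $M^{i,i+N}$ is projective and
\begin{equation}\label{eq:array}
M^{i,j}\mono M^{i,k}\epi M^{j,k}
\end{equation}
is short exact whenever $i\le j\le k\le i+N$. In particular, $M^{i,i}=0$. Its $i$th \textbf{row} and \textbf{full row} are the chains
\[
\rho_iM:=(M^{i,j})_{i<j<i+N}\in\mMor_l(\F),\qquad\bar\rho_iM:=(M^{i,j})_{i\le j\le i+N}\in\mMor_{l+2}(\F).
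\]
Let $\A_l$ be the category of these arrays modulo the morphisms $\phi$ for which $\rho_{-1}\phi$ is stably zero.
\end{dfn}

For $h\le i\le j\le k\le h+N$, the admissible epics $M^{h,j}\epi M^{i,j}$ and $M^{h,k}\epi M^{i,k}$ have the same kernel $M^{h,i}$. By the dual of Proposition~\ref{prp:exact}\ref{ex:po},
\begin{equation}\label{eq:pullback}
M^{h,j}=M^{i,j}\times_{M^{i,k}}M^{h,k}.
\end{equation}

\begin{prp}\label{prp:arrays}
Rows and full rows define functors $\rho_i\colon\A_l\to\M_l$ and $\bar\rho_i\colon\A_l\to\M_{l+2}$. Each $\rho_i$ is an equivalence, and $\rho_{i+1}\cong\Theta\rho_i$.
\end{prp}

\begin{proof}
By \eqref{eq:array} and \eqref{eq:pullback}, we have
\begin{equation}\label{eq:rows}
\bar\rho_iM=\delta^{[1,l+1]^c}\rho_iM,\qquad\rho_{i+1}M=\Theta\rho_iM,\qquad\rho_{i-1}M=\check\gamma^{[0,l]^c}\bar\rho_iM
\end{equation}
for the choices $I=M^{i,i+N}$ and $P=M^{i-1,i-1+N}$, and likewise for morphisms. So if one row of a morphism is stably zero, then all of its rows and full rows are. Thus the functors are defined on $\A_l$, each $\rho_i$ is faithful, and $\rho_{i+1}\cong\Theta\rho_i$.

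Conversely, start with any chain as the $i$th row and use \eqref{eq:rows} to construct the other rows and full rows successively. Adjacent full rows are joined by the quotient maps or the pullback projections. The sequences \eqref{eq:array} with $j\le i+1$ are short exact by construction. The others follow by induction on $j-i$, since $M^{i,k}/M^{i,j}\cong M^{i+1,k}/M^{i+1,j}$ by Proposition~\ref{prp:exact}\ref{ex:noether}. So $\rho_i$ is surjective on objects. In the same way, a morphism $\rho_iM\to\rho_iM'$ extends row by row, by extending to $I$ and lifting to $P$ at each step. So $\rho_i$ is full.
\end{proof}

From now on, we identify $\A_l$ with $\M_l$ through $\rho_{-1}$. An array $M$ stands for the chain $X$ with $X^j=M^{-1,j}$. The functor $\Theta$ is an equivalence, and $\Theta^kX=\rho_{k-1}M$ for all $k\in\ZZ$.

\begin{proof}[Proof of Theorem~\ref{C}]
For $0\le j\le l$, splice two of the sequences \eqref{eq:array} at $M^{j,N-1}$:
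\[
M^{-1,j}\mono M^{-1,N-1}\longrightarrow M^{j,j+N}\epi M^{N-1,j+N}.
\]
As $j$ varies, we get an exact sequence $X\mono Q_1\to Q_0\epi\Theta^NX$ in $\Mor_l(\F)$. It is natural in $M$, and $Q_0,Q_1$ have projective terms. Compare it with the sequence $\Sigma^{-2}\Theta^NX\mono P_1\to P_0\epi\Theta^NX$ defining $\Sigma^{-2}$, in which $P_0,P_1$ are projective chains. These are projective in $\Mor_l(\F)$, see Notation~\ref{ntn:lambda}.

By the comparison theorem for projective resolutions, a morphism $\Theta^NX\to\Theta^NX'$ induces a morphism $\Sigma^{-2}\Theta^NX\to X'$, unique up to one factoring through $P_1$. The identities therefore induce a natural transformation $\Sigma^{-2}\Theta^N\to\id$ on $\M_l$. In each position, it compares two second syzygies of the same object of $\F$, so it is invertible in $\sF$. Lemma~\ref{lem:termwise} completes the proof.
\end{proof}

\section{Adjoint chains}\label{sec:adj}

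In this section, we obtain adjunctions by reindexing arrays. Let $m=l-r$, $N=l+2$, and $n:=m+2=N-r$.

\begin{con}\label{con:reindex}
Let $f\colon\ZZ\to\ZZ$ be monotone with $f(i+p)=f(i)+q$, where $p,q\ge2$. If $M$ is an array of width $q$, then $f^*M:=(M^{f(i),f(j)})$ is an array of width $p$. A row of $f^*M$ arises from a full row of $M$ by deleting and repeating terms. By Proposition~\ref{prp:arrays}, we obtain a functor $f^*\colon\A_{q-2}\to\A_{p-2}$. We have $(fg)^*=g^*f^*$. An inequality $f\le f'$ gives a natural transformation $f^*\to f'^*$, whose components are arrows of $M$.
\end{con}

\begin{proof}[Proof of Theorem~\ref{D}]
For $a\in\ZZ$, define monotone maps $c_a,d_a\colon\ZZ\to\ZZ$ by
\begin{align*}
c_a(i)&:=i &&\text{for }a-n\le i<a, & c_a(i+n)&=c_a(i)+N,\\
d_a(j)&:=\text{the point of $[a-n,a]$ nearest to $j$} &&\text{for }a-N\le j\le a+r, & d_a(j+N)&=d_a(j)+n.
\end{align*}
Set $C_a:=c_a^*$ and $D_a:=d_a^*$. The largest and smallest elements of $d_a^{-1}(i)$ are $c_a(i)$ and $c_{a+1}(i)$. Hence
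\[
d_ac_a=\id=d_ac_{a+1}\qquad\text{and}\qquad c_{a+1}d_a\le\id\le c_ad_a.
\]
This gives $C_aD_a=\id=C_{a+1}D_a$ and natural transformations $D_aC_{a+1}\to\id\to D_aC_a$. The triangle identities hold because arrays are commutative diagrams. So $C_a\dashv D_a\dashv C_{a+1}$.

It remains to read off the formulas. Let $M$ be an array standing for $X$, and let $0\le k\le r$. Each identification below holds for morphisms as well, since a morphism of arrays contains the extension or lift required in Construction~\ref{con:functors}.
\begin{enumerate}
\item For $0\le a\le m+1$, the map $c_a$ fixes $-1,\dots,a-1$ and adds $r$ to $a,\dots,m$. So $C_a=\gamma^{[a,a+r-1]}$. For $0\le a\le m$, the map $d_a$ fixes $-1,\dots,a$, is constant on $[a,a+r]$, and subtracts $r$ from $a+r,\dots,l$. So $D_a=\delta^{[a,a+r]}$.

\item The map $d_{m+1+k}$ sends each $j\in[-1,l]$ to the nearest point of $[k-1,k+m+1]$. So $D_{m+1+k}X$ has $\rho_{k-1}M=\Theta^kX$ in the positions $k,\dots,k+m$, preceded by zeros and followed by copies of the projective object $M^{k-1,k-1+n}$. This is $\delta^{[k,k+m]^c}\Theta^kX$. Since $d_{k-r-1}=d_{m+1+k}-r$, the same holds for $D_{k-r-1}X$ with $\Theta^{k-r}$ in place of $\Theta^k$.

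\item The map $c_{k-r-1}$ adds $r$ to $k-r-1,\dots,k-r+m$. So $\Theta^{k-r}C_{k-r-1}X$ has the terms $M^{k-1,j}=X^j/X^{k-1}$ for $k\le j\le k+m$. This is $\hat\gamma^{[k,k+m]^c}X$.

\item The map $c_{m+2+k}$ fixes $k,\dots,k+m$ and sends $k-1$ to $h:=k-r-1$. So $\Theta^kC_{m+2+k}X$ has the terms $M^{h,j}$ for $k\le j\le k+m$. If $k=r$, these are the $X^j$. If $k<r$, then \eqref{eq:pullback} shows that they are the pullbacks of the $X^j$ along $M^{h,h+N}\epi X^{k+m+1}$. In both cases, this is $\check\gamma^{[k,k+m]^c}X$. \qedhere
\end{enumerate}
\end{proof}

\section{Representing objects}\label{sec:dual}

In this section, we dualize the standard resolution of a chain. All categories are linear over a field $K$, and hom-spaces may have infinite dimension.

\begin{dfn}\label{dfn:dual}
A \textbf{dual} of an object $U$ is an object $\tilde U$ together with a linear form $e_U$ on $\Hom(U,\tilde U)$, the \textbf{trace}, such that
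\begin{equation}\label{eq:dual}
\Hom(Y,\tilde U)\longrightarrow\Hom(U,Y)^*,\qquad g\longmapsto e_U(g\circ-),
\end{equation}
is bijective for all $Y$. Given duals of $U$ and $V$, we say that $\tilde u\colon\tilde U\to\tilde V$ \textbf{corresponds} to $u\colon U\to V$ if
\[
e_U(\chi u)=e_V(\tilde u\chi)\qquad\text{for all }\chi\colon V\to\tilde U.
\]
\end{dfn}

By the Yoneda lemma, a dual of $U$ is the same as a representation of $\Hom(U,-)^*$. Moreover, $\tilde u$ corresponds to $u$ exactly if the maps \eqref{eq:dual} identify $\Hom(-,\tilde u)$ with $\Hom(u,-)^*$. A finite direct sum of duals is a dual of the direct sum, with trace the sum of the traces of the diagonal entries. Two matrices then correspond if their entries do.

We first find duals of the chains $\lambda_jA$.

\begin{lem}\label{lem:basic}
Let $(\tilde A,e_A)$ be a dual of $A$ in $\sF$. Let $W$ be a chain which begins with $\tilde A=\dots=\tilde A$ in the positions $\le j$ and has projective terms in the positions $>j$. Then $W$ is a dual of $\lambda_jA$ in $\M_l$, with trace $\phi\mapsto e_A(\phi^j)$.
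\end{lem}

\begin{proof}
It suffices to show that evaluation at $j$ gives bijections
\[
\Hom_{\M_l}(\lambda_jA,Y)\to\Hom_{\sF}(A,Y^j)\qquad\text{and}\qquad\Hom_{\M_l}(Y,W)\to\Hom_{\sF}(Y^j,\tilde A).
\]
The first comes from the adjunction \eqref{eq:lambda}, in which both functors preserve projectives. The second is surjective, since any $Y^j\to\tilde A$ extends to the smaller positions by composition and to the larger ones by injectivity.

Suppose that $\phi\colon Y\to W$ has a component $\phi^j$ of the form $Y^j\to P\to\tilde A$ with $P$ projective. The first factor extends to $Y\to\lambda_0P$ in the way just described. The second extends to $\lambda_0P\to W$ because $W^0=\tilde A$. Subtracting the composite, we may assume that $\phi^j=0$. Then $\phi$ is stably zero by Lemma~\ref{lem:null}\ref{null:a}.
\end{proof}

The following lemma is the core of the proof that Serre functors are exact, see \cite[Prop.~3.3]{BK89}. For exactness without hom-finiteness, see \cite{OPS21}.

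\begin{lem}\label{lem:cone}
In a triangulated category, consider distinguished triangles
\[
U\xrightarrow{u}V\xrightarrow{v}X\xrightarrow{w}\Sigma U\qquad\text{and}\qquad\tilde U\xrightarrow{\tilde u}\tilde V\xrightarrow{\tilde v}\tilde X\xrightarrow{\tilde w}\Sigma\tilde U.
\]
If $\tilde U,\tilde V$ are duals of $U,V$ and $\tilde u$ corresponds to $u$, then $\tilde X$ is a dual of $X$.
\end{lem}

\begin{proof}
With the traces $e_{\Sigma U}(\Sigma g):=-e_U(g)$ and $e_{\Sigma V}(\Sigma g):=-e_V(g)$, the objects $\Sigma\tilde U,\Sigma\tilde V$ are duals of $\Sigma U,\Sigma V$, and $\Sigma\tilde u$ corresponds to $\Sigma u$. We claim that some linear form $e_X$ on $\Hom(X,\tilde X)$ satisfies
\begin{equation}\label{eq:trace}
e_X(\tilde v\phi)=e_V(\phi v)\qquad\text{and}\qquad e_X(\psi w)=e_{\Sigma U}(\tilde w\psi)
\end{equation}
for all $\phi\colon X\to\tilde V$ and $\psi\colon\Sigma U\to\tilde X$. By linear algebra, we only need the right-hand sides to agree whenever $\tilde v\phi=\psi w$. In that case, $(\phi,\psi)$ extends to a morphism from the triangle $(v,w,-\Sigma u)$ to the triangle $(\tilde u,\tilde v,\tilde w)$. So there is $\chi\colon V\to\tilde U$ with $\tilde u\chi=\phi v$ and $\tilde w\psi=-\Sigma(\chi u)$, and
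\[
e_V(\phi v)=e_V(\tilde u\chi)=e_U(\chi u)=e_{\Sigma U}(\tilde w\psi).
\]
This proves the claim. Abbreviating $\Hom$ by brackets, the maps \eqref{eq:dual} form a diagram
\[
\begin{tikzcd}[column sep=1.6em,row sep=1.6em]
{[Y,\tilde U]}\ar[r]\ar[d,"\cong"] & {[Y,\tilde V]}\ar[r]\ar[d,"\cong"] & {[Y,\tilde X]}\ar[r]\ar[d] & {[Y,\Sigma\tilde U]}\ar[r]\ar[d,"\cong"] & {[Y,\Sigma\tilde V]}\ar[d,"\cong"]\\
{[U,Y]^*}\ar[r] & {[V,Y]^*}\ar[r] & {[X,Y]^*}\ar[r] & {[\Sigma U,Y]^*}\ar[r] & {[\Sigma V,Y]^*}
\end{tikzcd}
\]
with exact rows. The outer squares commute by the correspondences, and the inner ones by \eqref{eq:trace}. The five lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
We write down resolutions of $X$ and $\tilde X$ and check that they correspond.

\smallskip
(1) \emph{The resolutions.} Define chains
\begin{align*}
V_j&:=\lambda_jX^j, & \tilde V_j&:=(\,\underbrace{Z^j=\dots=Z^j}_{\text{positions}\ \le j}\mono I^j=\dots=I^j) &&(0\le j\le l),\\
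U_j&:=\lambda_{j+1}X^j, & \tilde U_j&:=(\,\underbrace{Z^j=\dots=Z^j}_{\text{positions}\ \le j+1}\mono I^j=\dots=I^j) &&(0\le j<l).
\end{align*}
Here $\tilde V_l$ and $\tilde U_{l-1}$ are constant. There are commutative squares of chains
\[
\begin{tikzcd}
U_j\ar[r,"b_j"]\ar[d,"a_j"'] & V_{j+1}\ar[d,"v_{j+1}"] && \tilde U_j\ar[r,"\tilde b_j"]\ar[d,"\tilde a_j"'] & \tilde V_{j+1}\ar[d,"\tilde v_{j+1}"]\\
V_j\ar[r,"v_j"] & X, && \tilde V_j\ar[r,"\tilde v_j"] & \tilde X.
\end{tikzcd}
\]
Every component of these morphisms is the unique composite, possibly empty, from its source to its target in the diagram $0\mono X^0\mono\cdots\mono X^l$ or in \eqref{eq:stairs}, respectively. We obtain complexes
\begin{equation}\label{eq:res}
\bigoplus_{j<l}U_j\xrightarrow{a-b}\bigoplus_{j\le l}V_j\xrightarrow{\ v\ }X
\qquad\text{and}\qquad
\bigoplus_{j<l}\tilde U_j\xrightarrow{\tilde a-\tilde b}\bigoplus_{j\le l}\tilde V_j\xrightarrow{\ \tilde v\ }\tilde X.
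\end{equation}

\smallskip
(2) \emph{Both complexes are short exact.} Fix a position $i$. The component $a_j^i$ is an identity unless $j=i$, and $\tilde a_j^i$ is an identity unless $j=i-1$. We cancel these identities, see Lemma~\ref{lem:cancel}. The first complex leaves $0\to X^i=X^i$. The second leaves $0\to Z^l=\tilde X^0$ if $i=0$, and
\[
Z^{i-1}\longrightarrow I^{i-1}\oplus Z^l\longrightarrow\tilde X^i
\]
if $i>0$. These four objects are the corners of a rectangle in \eqref{eq:stairs}. The rectangle is a pushout, so the sequence is short exact by Proposition~\ref{prp:exact}\ref{ex:po}.

\smallskip
(3) \emph{The first maps correspond.} Let $e_j$ be the trace of the dual $Z^j$ of $X^j$. By Lemma~\ref{lem:basic}, $\tilde V_j$ and $\tilde U_j$ are duals of $V_j$ and $U_j$, with traces $e_{V_j}(\phi)=e_j(\phi^j)$ and $e_{U_j}(\phi)=e_j(\phi^{j+1})$. Any $\chi\colon V_j\to\tilde U_j$ has $\chi^j=\chi^{j+1}$, and hence
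\[
e_{U_j}(\chi a_j)=e_j(\chi^{j+1})=e_j(\chi^j)=e_{V_j}(\tilde a_j\chi).
\]
Since $\beta^j$ corresponds to $\alpha^j$, any $\chi\colon V_{j+1}\to\tilde U_j$ satisfies
\[
e_{U_j}(\chi b_j)=e_j(\chi^{j+1}\alpha^j)=e_{j+1}(\beta^j\chi^{j+1})=e_{V_{j+1}}(\tilde b_j\chi).
\]
Thus $\tilde a-\tilde b$ corresponds to $a-b$. Lemma~\ref{lem:cone}, applied to the triangles of the sequences \eqref{eq:res}, shows that $\tilde X$ is a dual of $X$.
\end{proof}

The cancellation in step (2) is the usual Gaussian elimination.

\begin{lem}\label{lem:cancel}
In an additive category, let $a_j\colon U_j\to V_j$, $b_j\colon U_j\to V_{j+1}$, and $v_j\colon V_j\to X$ satisfy $v_ja_j=v_{j+1}b_j$, and form the complex on the left of \eqref{eq:res}. Suppose that $a_p$ is an identity. Then this complex is isomorphic to the direct sum of $U_p=V_p\to0$ and the complex of the same form obtained by deleting $U_p$ and $V_p$ and, if $p>0$, replacing $b_{p-1}$ with $b_pb_{p-1}$.
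\end{lem}

\begin{proof}
Change the two direct sum decompositions. Embed $V_p$ by $(\id,-b_p)$ into $V_p\oplus V_{p+1}$, and, if $p>0$, embed $U_{p-1}$ by $(\id,b_{p-1})$ into $U_{p-1}\oplus U_p$. Then $a-b$ maps $U_p$ identically onto the new summand $V_p$, on which $v$ vanishes. It maps the new summand $U_{p-1}$ by $(a_{p-1},-b_pb_{p-1})$ into $V_{p-1}\oplus V_{p+1}$. All other entries are unchanged.
\end{proof}

\end{document}
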